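\documentclass[parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Main}{Main Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Setup}[Thm]{Setup}
\newtheorem{Que}[Thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bg}{\overline{g}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\ul}{\underline{\ell}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\scal}{scal}
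\DeclareMathOperator{\Ein}{Ein}

\begin{document}
\title{Spacetime rigidity without initial data rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when an initial data set determines the surrounding spacetime if the only assumption on matter is the dominant energy condition. Gl\"ockle showed that it does if the data carry a lightlike parallel vector field and are rigid under local deformations. We dispense with both hypotheses: it suffices that the data are foliated by hypersurfaces that have vanishing null second fundamental form and solve a quasi-Einstein equation. The extension is then an explicit Kundt spacetime, and it is unique on the whole domain of dependence. Conversely, uniqueness forces such a foliation wherever the energy density is positive. For positive energy density, this characterizes the initial data sets with a unique extension.
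\end{abstract}

\section{Introduction}

By Choquet-Bruhat's theorem \cite{FB}, a solution of the vacuum constraints determines a Ricci-flat spacetime near the initial hypersurface. This article is about how much of this determinism survives when the field equations are replaced by an inequality.

All objects will be smooth, and manifolds have no boundary. Let $(g,k)$ be an \emph{initial data set} on a manifold $M$ of dimension $n\geq 2$, that is, a Riemannian metric and a symmetric $2$-tensor. An \emph{extension} is a time-oriented Lorentzian manifold $(\bM,\bg)$ that contains $M$ as an embedded spacelike hypersurface with induced metric $g$ and second fundamental form $k=\bg(\bn e_0,\cdot)$, where $e_0$ is the future unit normal. The data determine the restriction of $\bn$ to the bundle $\R e_0\oplus TM$ over $M$. They also determine
\[
 \rho=\Ein(e_0,e_0)=\tfrac12\bigl(\scal^g+(\tr k)^2-|k|^2\bigr),\qquad
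 j=\Ein(e_0,\cdot)|_{TM}=\dv k-\ud\tr k .
\]
The \emph{dominant energy condition} (DEC) requires $\Ein(X,X')\geq0$ for all future-causal $X,X'$. It implies $\rho\geq|j|$, which is the DEC for initial data. A DEC extension is \emph{locally geometrically unique} if any two DEC extensions of $(M,g,k)$ contain neighborhoods of $M$ related by an isometry that fixes $M$ pointwise and preserves the time-orientation. The following is a sharper form of a question in \cite{G25}.

\begin{Que}[Uniqueness question]\label{Que}
Which initial data sets have a locally geometrically unique DEC extension?
\end{Que}

Vacuum data do, by \cite{FB} and the conservation theorem of Hawking and Ellis \cite[Sec.~4.3]{HE}. The other general criterion known to us is due to Gl\"ockle.

\begin{Thm}[{\cite[Main Theorem 1]{G25}}]\label{Thm:G}
Let $V=ue_0-U$ be a future-lightlike $\bn$-parallel vector field along $M$. Suppose that each point has arbitrarily small neighborhoods $W$ such that every DEC initial data set equal to $(g,k)$ off $W$ has such a vector field equal to $V$ off $W$. Then every DEC extension agrees near $M$ with the Killing development $(\R\times M,\;g-U^\flat\otimes\ud v-\ud v\otimes U^\flat)$.
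\end{Thm}

Its proof varies the hypersurface and applies the rigidity hypothesis to each variation. A forerunner is Szabados' result that vanishing Dougan--Mason mass makes the domain of dependence a pp-wave \cite{Sz}. The hypothesis concerns all local deformations of the data, and in \cite{G25} it is verified by means of global theorems \cite{EGM,G23,HZ}. We replace it, and the parallel vector field as well, by two differential equations for $(g,k)$.

For a unit vector field $\nu$ on $M$ and $X,X'\perp\nu$ put
\[
 \chi^+(X,X')=g(\nabla_X\nu,X')+k(X,X'),\qquad
 Y=\nabla_\nu\nu+k(\nu,\cdot)^\sharp-k(\nu,\nu)\nu .
\]
Note that $Y\perp\nu$. If $\chi^+=0$, then $\nu^\perp$ is integrable and
\begin{equation}\label{eq:nabla}
 \bn_X(e_0+\nu)=k(X,\nu)(e_0+\nu)+\nu^\flat(X)\,Y\qquad\text{for all }X\in TM .
\end{equation}

\begin{Def}
An initial data set is \emph{Kundt} with respect to $\nu$ if $\chi^+=0$ and every leaf $(F,g_F)$ of $\nu^\perp$ satisfies
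\begin{equation}\label{eq:QE}
 \ric^F+\Lie_Yg_F-2\,Y^\flat\otimes Y^\flat=0 .
\end{equation}
Its \emph{Kundt development} is $\widehat M=\R\times M$ with the metric
\begin{equation}\label{eq:KD}
 \widehat g=g+\nu^\flat\otimes\Theta+\Theta\otimes\nu^\flat,\qquad
 \Theta=\ud v+v\,\alpha+v^2q\,\nu^\flat .
\end{equation}
Here $\alpha=k(\nu,\cdot)+Y^\flat$ and $q=|Y|^2-\frac12\dv^FY$. Tensors on $M$ are pulled back to $\widehat M$, the field $\partial_v$ is declared future-directed, and $M$ is identified with $\{0\}\times M$.
\end{Def}

The metrics \eqref{eq:KD} belong to Kundt's class \cite{Ku}, whose field equations are known in all dimensions \cite{PZ}. Equation \eqref{eq:QE} is the near-horizon equation; see \cite{PLJ} for its role in spacetimes foliated by horizons. The construction extends the Killing development of Beig and Chru\'sciel \cite{BC}, which is used for pp-wave data in \cite{AGK}. What is new here is that the DEC alone singles out this spacetime.

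\begin{Main}\label{Main1}
Let $(g,k)$ be a DEC initial data set on $M$ that is Kundt with respect to $\nu$. Then its Kundt development is a DEC extension, with $\Ein^{\widehat g}=\rho\,\nu^\flat\otimes\nu^\flat$. In every DEC extension $(\bM,\bg)$, some open neighborhood of $M$ embeds isometrically into $(\widehat M,\widehat g)$, fixing $M$ and preserving the time-orientation. If $M$ is a Cauchy hypersurface of $\bM$, then all of $\bM$ embeds.
\end{Main}

It is observed in \cite{G25} that $\rho=|j|$ determines the full Einstein tensor along $M$, which suggests that this equality might give some form of uniqueness. Our second result shows that much more is needed.

\begin{Main}\label{Main2}
Suppose that $(M,g,k)$ has a DEC extension and that it is locally geometrically unique. Then $\rho=|j|$, and on $M_+=\{\rho>0\}$ the data are Kundt with respect to $\nu=-j^\sharp/\rho$.
\end{Main}

For example, data induced from a radiating Vaidya spacetime have $\rho=|j|$, but $\chi^+\neq0$, so they have inequivalent DEC extensions. Together, the two theorems settle Question~\ref{Que} for positive energy density.

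\begin{Cor}\label{Cor:iff}
An initial data set with $\rho>0$ has a locally geometrically unique DEC extension if and only if it satisfies the DEC and is Kundt. The same holds if $M_+$ is merely dense and $j=-|j|\nu^\flat$ for some smooth unit vector field $\nu$.
\end{Cor}

We do not obtain a characterization for all data. What remains open is the behavior at the boundary of $M_+$, where $j/\rho$ may be singular or the Kundt structure may fail to continue into the vacuum region. In the setting of Theorem~\ref{Thm:G}, however, we can say exactly when the conclusion holds, with no assumption on the zeros of $\rho$.

\begin{Cor}\label{Cor:pp}
Let $(g,k)$ be a DEC initial data set with a future-lightlike $\bn$-parallel vector field $V=ue_0-U$. The following are equivalent.
\begin{enumerate}
\item[(i)] The leaves of $U^\perp$ are Ricci-flat.
\item[(ii)] There is a DEC extension, and every DEC extension agrees near $M$ with the Killing development.
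\end{enumerate}
In this case, every DEC extension with Cauchy hypersurface $M$ embeds isometrically into the Killing development.
\end{Cor}

So whenever Theorem~\ref{Thm:G} applies to data that have a DEC extension, these data are Kundt and Main Theorem~\ref{Main1} applies as well. The latter also covers spacetimes that are not pp-waves (Remark~\ref{Rem:ex}). Since its hypotheses are local, it applies to every open subset of the rigid data in \cite{EGM,G23,HZ}, and of the fillings with vanishing Wang--Yau mass in \cite[Thm.~1.4]{Chow}.

Section~\ref{Sec:dev} treats the Kundt development. Section~\ref{Sec:uniq} proves Main Theorem~\ref{Main1}. There we couple the Hawking--Ellis argument, applied to a lightlike instead of a timelike vector field, to a wave equation for the difference of two metrics. This is in the spirit of the relative energy method of Dafermos \cite{Da}. Section~\ref{Sec:nonuniq} proves Main Theorem~\ref{Main2} and the corollaries. It deforms a given extension above a paraboloid that touches $M$ in one point. As in local curvature deformations such as \cite{Lo}, we use a cutoff whose higher derivatives dominate the lower ones.

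\section{Constructing the Kundt development}\label{Sec:dev}

The curvature calculations are easiest in the following local form.

\begin{Setup}\label{Set:K}
Let $\nu^\flat=\varphi\,\ud s$ on an open subset of $M$, with $\varphi>0$, and let $W$ be a $1$-form on this subset that depends on a real parameter $r$. Consider the Lorentzian metric
\[
 g+\ud s\otimes(\ud r+W)+(\ud r+W)\otimes\ud s .
\]
Put $\ell=\partial_r$ and $\eta=\frac12\partial_rW$. Let $\eta_F$ be the restriction of $\eta$ to a level set $F$ of $(r,s)$.
\end{Setup}

The next formulas are known (see \cite{PZ}). A short proof is given in Appendix~\ref{App}.

\begin{Lem}\label{Lem:curv}
In Setup~\ref{Set:K} we have $\ell^\flat=\ud s$ and
\begin{align}
 \nabla\ell^\flat&=\ud s\otimes\eta+\eta\otimes\ud s,\label{eq:c1}\\
 \ric(\ell,\cdot)&=\partial_r\eta+(\dv\eta)\,\ud s,\label{eq:c2}\\
 \ric|_{TF\otimes TF}&=\ric^F+\Lie_{\eta_F^\sharp}g_F-2\,\eta_F\otimes\eta_F.\label{eq:c3}
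\end{align}
\end{Lem}

\begin{Prop}\label{Prop:dev}
The Kundt development of a Kundt DEC initial data set is a DEC extension with $\ric=\Ein=\rho\,\nu^\flat\otimes\nu^\flat$. The field $\partial_v$ is lightlike and geodesic, equals $e_0+\nu$ on $M$, and satisfies $\nabla_X\partial_v\in\R\partial_v$ for all $X\perp\partial_v$.
\end{Prop}

\begin{proof}
Along $M$ the future unit normal is $e_0=\partial_v-\nu$. Twice the second fundamental form is therefore
\[
 (\Lie_{\partial_v}\widehat g)|_{TM\otimes TM}-\Lie_\nu g=\nu^\flat\otimes\alpha+\alpha\otimes\nu^\flat-\Lie_\nu g .
\]
Symmetrizing the $TM$-part of \eqref{eq:nabla} shows that this equals $2k$. So $\widehat g$ is an extension.

Write $\nu^\flat=\varphi\,\ud s$ locally and put $r=\varphi v$. Then $\widehat g$ is as in Setup~\ref{Set:K}, with
\[
 W=r(\alpha-\ud\log\varphi)+r^2q\,\ud s,\qquad \eta=\tfrac12(\alpha-\ud\log\varphi)+rq\,\ud s .
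\]
The claims on $\partial_v=\varphi\ell$ follow from \eqref{eq:c1}. On the leaves we have $(\nabla_\nu\nu)^\flat=-\ud\log\varphi$, hence $\eta_F=Y^\flat$ for every $r$. By \eqref{eq:QE} and \eqref{eq:c3}, $\ric$ vanishes on $TF\otimes TF$.

Next, $\eta^\sharp=Y+\lambda\ell$ with $\lambda=\varphi\,\eta(\nu)-W(Y)$, so $\partial_r\lambda=q-2|Y|^2$. The volume density is $\ud r\,\ud s\,\mathrm{dvol}^F$, and thus $\dv\eta=\dv^FY+q-2|Y|^2$. Now \eqref{eq:c2} gives
\[
 \ric(\ell,\cdot)=(2q+\dv^FY-2|Y|^2)\,\ud s=0 .
\]
It follows that $\ric=\ud s\otimes\zeta+\zeta\otimes\ud s$ for a $1$-form $\zeta$ with $\zeta(\ell)=0$. In particular $\scal=0$ and $\Ein=\ric$.

On $M$ we obtain $\rho+j(\nu)=\Ein(e_0,e_0+\nu)=0$, so the DEC forces $j=-\rho\nu^\flat$. Hence $\zeta\wedge\ud s=0$ along $M$. The contracted Bianchi identity reads
\[
 0=\nabla_\ell\zeta+(\dv\ell)\zeta+\nabla_{\zeta^\sharp}\ud s+(\dv\zeta)\,\ud s .
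\]
By \eqref{eq:c1}, we have $\dv\ell=0$, $\nabla_\ell\,\ud s=0$ and $\nabla_{\zeta^\sharp}\ud s\in\R\,\ud s$. So $\zeta\wedge\ud s$ is parallel along $\ell$ and vanishes everywhere. Thus $\Ein=\mu\,\ud s\otimes\ud s$, and the Bianchi identity gives $\partial_r\mu=0$. On $M$ we have $\mu=\rho\varphi^2\geq0$, which proves the formula for $\Ein$ and the DEC.
\end{proof}

\section{Uniqueness of DEC extensions}\label{Sec:uniq}

Main Theorem~\ref{Main1} rests on the following local statement.

\begin{Thm}\label{Thm:loc}
Let $(\bM_0,g_0)$ be a spacetime with a future-lightlike vector field $\ell$ such that
\begin{equation}\label{eq:hyp}
 \nabla_X\ell\in\R\ell\ \text{ for all }X\perp\ell,\qquad \ric^{g_0}=\mu\,\ell^\flat\otimes\ell^\flat
\end{equation}
for some function $\mu$. Let $\Sigma\subset\bM_0$ be a spacelike hypersurface and $(\bM,\bg)$ a DEC extension of the data induced on $\Sigma$. Then each $p\in\Sigma$ has neighborhoods in $\bM$ and $\bM_0$ related by an isometry that fixes $\Sigma$ and preserves the time-orientation.
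\end{Thm}

\begin{proof}[Proof of Main Theorem~\ref{Main1}]
Existence is Proposition~\ref{Prop:dev}. Given $(\bM,\bg)$, define $\Psi(v,x)=\exp_x(v(e_0+\nu))$ on its maximal domain $\mathcal D\subset\widehat M$. It restricts to a diffeomorphism between neighborhoods of $M$. The $v$-lines are $\widehat g$-geodesics with initial velocity $e_0+\nu$, so the local isometries $\widehat M\to\bM$ of Theorem~\ref{Thm:loc} coincide with $\Psi$. This proves the local statement.

Now let $M$ be a Cauchy hypersurface. We adapt the continuation argument of Choquet-Bruhat and Geroch \cite{CBG} in the form given by Sbierski \cite{Sb}. The facts from causality theory that we use are in \cite[Ch.~14]{ON}.

First, $\Psi$ is proper. Suppose that $\Psi(v_i,x_i)$ lies in a compact set $K$, say with $v_i\geq0$. The geodesic segments ending at these points lie in the compact set $J^-(K)\cap J^+(M)$, so we may assume $x_i\to x$. The geodesic starting at $x$ is outside this set at some parameter $v_*>0$, and so are those starting at $x_i$ for large $i$. Hence $v_i<v_*$, and a subsequence converges in $\mathcal D$.

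Let $G$ be the open set of all points with a neighborhood $O$ for which $\Psi\colon\Psi^{-1}(O)\to O$ is a bijective isometry. We have to show $G=\bM$. Since $M$ is acausal, a point $x\in M$ has the single preimage $(0,x)$, and properness gives $M\subset G$.

Suppose that some point of $I^+(M)$ is not in $G$; the past is treated in the same way. Choose $z$ in its chronological future. Let $y$ maximize the Lorentzian distance $d(\cdot,z)$ on the compact set $(J^-(z)\cap J^+(M))\setminus G$. Then $d(y,z)>0$ and $y\in I^+(M)$. Take $z'\neq y$ close to $y$ on a maximizing geodesic from $y$ to $z$. Near $y$, the set $\Sigma=\{d(\cdot,z')=d(y,z')\}$ is a smooth spacelike hypersurface. By the reverse triangle inequality, nearby points on its past side have distance greater than $d(y,z)$ to $z$, so they lie in $G$.

As $\Psi$ has closed image, $y$ has a preimage $(v,x)$. For $v'$ slightly less than $v$, the point $\Psi(v',x)$ lies on the past side of $\Sigma$. By continuity $\Psi^*\bg=\widehat g$ at $(v,x)$, so $\Psi$ is a local diffeomorphism there. This holds for every preimage of $y$. Two of them would give two preimages to points of $G$, so there is only one. By properness, $\Psi^{-1}(O)\to O$ is a diffeomorphism for a small neighborhood $O$ of $y$.

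The metrics $\Psi^*\bg$ and $\widehat g$ agree on the past side of $\Psi^{-1}(\Sigma)$, so they induce the same data on it. Theorem~\ref{Thm:loc} gives a local isometry between them that is the identity to first order along $\Psi^{-1}(\Sigma)$. The $v$-lines are transversal geodesics for both metrics, so this isometry is the identity. Hence $y\in G$, a contradiction.
\end{proof}

For Theorem~\ref{Thm:loc} we need a quantitative version of \cite[Lem.~3]{G24}.

\begin{Lem}\label{Lem:alg}
Let $T$ be a symmetric bilinear form on Minkowski space with $T(X,X')\geq0$ for all future-causal $X,X'$. Let $Z$ be a future unit timelike vector and $L=Z+\nu$ with $\nu\perp Z$, $|\nu|=1$. Put $\sigma=T(Z,Z)$ and $b=T(L,Z)$. In the Euclidean norm defined by $Z$,
\[
 |T(L,\cdot)|\leq\sqrt2\,b,\qquad |T-\sigma L^\flat\otimes L^\flat|\leq C_n\sqrt{\sigma b}.
\]
\end{Lem}

\begin{proof}
A covector $\xi$ that is non-negative on the future cone has spatial part of length at most $\xi(Z)$. This gives the first estimate and $0\leq b\leq2\sigma$. Let $X=Z+X^\perp$ with $X^\perp\perp Z$ and $|X^\perp|\leq1$, and put $\xi=T(X,\cdot)$. For a unit vector $E\perp Z,\nu$ we have
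\[
 \xi(E)^2\leq\xi(Z)^2-\xi(\nu)^2=\xi(L)\,\xi(Z-\nu)\leq2b\cdot4\sigma .
\]
So $T-\sigma L^\flat\otimes L^\flat$ is $O(\sqrt{\sigma b})$ if one argument lies in $L^\perp$. It vanishes on $(Z,Z)$, and $Z$ and $L^\perp$ span the space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:loc}]
We work on a small relatively compact neighborhood of $p$ and take norms with respect to an auxiliary Riemannian metric. Constants may depend on both smooth metrics and their derivatives. Unless stated otherwise, $\nabla$, $\Box$, $\dv$ and $\tr$ refer to $g_0$.

\emph{Step 1: The gauge.} The wave map equation for $\Phi\colon(\bM,\bg)\to(\bM_0,g_0)$ is a semilinear wave system. It has a solution near $p$ with $\Phi|_\Sigma=\mathrm{id}$ and $\ud\Phi(e_0)=e_0$. This is a local diffeomorphism, and we use it to identify the two spacetimes. Then $\Gamma=\bn-\nabla$ satisfies $\bg^{ab}\Gamma^c_{ab}=0$. We will show that $h=\bg-g_0$ vanishes.

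Along $\Sigma$ we have $h=0$. Moreover $\Gamma(X,\cdot)=0$ for $X\in T\Sigma$, because the data agree. The gauge condition then gives $\Gamma(e_0,e_0)=0$, so $\nabla h=0$ along $\Sigma$. The gauge condition and the standard expression for the Ricci tensor in this gauge (see \cite[Lem.~2.1]{Shi}, whose calculation does not depend on the signature) give
\begin{align}
 \dv h-\tfrac12\ud\tr h&=O(|h|),\label{eq:gauge}\\
 \Box h&=-2(\ric^{\bg}-\ric^{g_0})+Q(\nabla h,\nabla h)+O(|h|).\label{eq:red}
\end{align}
Here $Q$ is a linear combination, with constant coefficients, of double contractions of $\nabla h\otimes\nabla h$. We have replaced $\bg^{-1}$ by $g_0^{-1}$, which costs $O(|h|)$ because $\nabla h$ and $\nabla^2h$ are bounded.

\emph{Step 2: Splitting off one component.} The DEC gives no smallness for the component of $\ric^{\bg}-\ric^{g_0}$ in the direction $\ell^\flat\otimes\ell^\flat$. We therefore avoid this component of \eqref{eq:red}. Let $\omega=g_0(\ell,\cdot)$. Choose a frame $(\ell,E_1,\dots,E_{n-1},\ul)$ with $\omega(E_i)=0$ and $\omega(\ul)=1$. Put
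\[
 f=h(\ul,\ul),\qquad h'=h-f\,\omega\otimes\omega,\qquad \cN=|h|+|\nabla h'| .
\]
We have $\dv(f\omega\otimes\omega)=\ell(f)\omega+O(|f|)$ and $\tr(\omega\otimes\omega)=0$. So \eqref{eq:gauge} yields
\begin{equation}\label{eq:transport}
 \ell(f)=O(\cN).
\end{equation}
Hence $\ud f=\zeta+O(\cN)$ for a bounded $1$-form $\zeta$ with $\zeta(\ell)=0$.

Write $A\equiv B$ if $A-B=\lambda\,\omega\otimes\omega+O(\cN)$ for some function $\lambda$. By \eqref{eq:hyp}, $\nabla_{\zeta^\sharp}\omega$ is a multiple of $\omega$. Therefore
\[
 \Box(f\omega\otimes\omega)=(\Box f)\,\omega\otimes\omega+2\nabla_{\grad f}(\omega\otimes\omega)+O(|f|)\equiv0 .
\]
Next, $\nabla h=\zeta\otimes\omega\otimes\omega+O(\cN)$. A double contraction of two copies of $\zeta\otimes\omega\otimes\omega$ involves four of the six factors, hence at least one $\omega$. As $\omega$ is orthogonal to both $\omega$ and $\zeta$, it vanishes. So $Q(\nabla h,\nabla h)=O(\cN)$. Finally $\ric^{g_0}\equiv0$, and \eqref{eq:red} becomes
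\begin{equation}\label{eq:hprime}
 \Box h'\equiv-2\ric^{\bg}.
\end{equation}

\emph{Step 3: The matter.} Let $L=\ell+c\,\ul$, where $c$ is the small root of $\bg(L,L)=0$. Then $c$ is a smooth multiple of $h(\ell,\ell)=h'(\ell,\ell)$, so $|c|+|\ud c|=O(\cN)$. Put $\overline\omega=\bg(L,\cdot)=\omega+O(|h|)$.

Choose coordinates $(t,x)$ centered at $p$ with $\Sigma=\{t=0\}$ and $t$ increasing to the future, and let $\tau=t+|x|^2$. Near $p$, the form $\ud\tau$ is timelike for both metrics. Let $Z$ be the future $\bg$-unit normal of its level sets, and put
\[
 T=\Ein^{\bg},\qquad b=T(L,Z)\geq0,\qquad J=-T(L,\cdot)^{\sharp},
\]
with the index raised by $\bg$. Lemma~\ref{Lem:alg} gives a bounded function $\lambda$ with
\begin{equation}\label{eq:T}
 T=\lambda\,\overline\omega\otimes\overline\omega+T',\qquad T'=O(\sqrt b),\qquad T'(L,\cdot)=T(L,\cdot)=O(b).
\end{equation}
In particular $\tr_{\bg}T=O(\sqrt b)$, and so $\ric^{\bg}\equiv O(\sqrt b)$. In our frame, only the $(\ul,\ul)$-component of $\omega\otimes\omega$ is non-zero, and this component of $h'$ vanishes identically. By \eqref{eq:hprime}, every frame component $\psi$ of $h'$ thus satisfies
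\begin{equation}\label{eq:wave}
 \Box\psi=O(\cN+\sqrt b).
\end{equation}

Now consider $\pi=\Lie_L\bg=\Lie_\ell g_0+\Lie_\ell h+\Lie_{c\ul}\,\bg$. The last two terms are $O(\cN)$, by \eqref{eq:transport} and the bound on $c$. By \eqref{eq:hyp}, the first term vanishes on $\ker\omega\times\ker\omega$. Hence
\[
 \pi=\overline\omega\otimes\beta+\beta\otimes\overline\omega+O(\cN)
\]
for a smooth $1$-form $\beta$. Moreover, $\pi(L,L)=L(\bg(L,L))=0$ holds exactly. Using $\dv^{\bg}T=0$ and \eqref{eq:T}, we find
\begin{equation}\label{eq:divJ}
 \dv^{\bg}J=-\tfrac12\langle T,\pi\rangle_{\bg}=-\tfrac12\langle T',\pi\rangle_{\bg}=O(b+\sqrt b\,\cN).
\end{equation}
Since $J=O(b)$, the same bound holds for $\dv J$. Along $\Sigma$ we have $L=\ell$ and $T(\ell,e_0)=\Ein^{g_0}(\ell,e_0)=0$. So $J=0$ there, by Lemma~\ref{Lem:alg}.

\emph{Step 4: The energy estimate.} Fix a future $g_0$-timelike vector field $X$ and let
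\[
 P=J+f^2\ell+\sum_\psi\Bigl(-X(\psi)\grad\psi+\tfrac12\bigl(g_0(\grad\psi,\grad\psi)+\psi^2\bigr)X\Bigr),
\]
where $\psi$ runs over the components of $h'$. The summands are the usual energy currents for the wave equation. Thus $\ud\tau(P)\geq c_0(b+\cN^2)$ with $c_0>0$. By \eqref{eq:transport}, \eqref{eq:wave} and \eqref{eq:divJ},
\[
 \dv P=O(b+\cN^2),\qquad\text{so}\qquad \dv P\leq C\,\ud\tau(P).
\]
Also, $P=0$ along $\Sigma$. Apply the divergence theorem to $e^{-(C+1)\tau}P$ on $\Omega=\{t\geq0,\ \tau\leq\delta\}$ for small $\delta>0$. The flux through $\Sigma$ vanishes and the outward flux through $\{\tau=\delta\}$ is non-negative. Therefore
\[
 0\leq\int_\Omega\dv\bigl(e^{-(C+1)\tau}P\bigr)\leq-\int_\Omega e^{-(C+1)\tau}\,\ud\tau(P).
\]
It follows that $h=0$ on $\Omega$. Reversing the time-orientation and the sign of $\ell$ gives the same on the past side of $\Sigma$.
\end{proof}

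\section{Constructing further DEC extensions}\label{Sec:nonuniq}

We turn to Main Theorem~\ref{Main2}. Let $(\bM,\bg)$ be any DEC extension and $T=\Ein^{\bg}$. We shrink $\bM$ to a tubular neighborhood of $M$ with Gaussian time coordinate $t$. The symbol $O(t^\infty)$ stands for a quantity that is locally $O(|t|^m)$ for every $m$. If it is smooth, its derivatives are $O(t^\infty)$ as well.

\begin{Setup}\label{Set:P}
Fix $p\in M_+$ and coordinates $x$ on $M$ centered at $p$. Near $p$, let $w$ be the signed Lorentzian distance from the spacelike paraboloid $\{t=|x|^2\}$, positive in its future. Then $\bg=-\ud w^2+\gamma$, and $w\leq Ct$ on $\{w>0\}$. Let $Z=-\grad w$ be the future unit normal of the level sets, and take norms with respect to $\ud w^2+\gamma$.

A tensor is \emph{spatial} if inserting $Z$ gives zero. A \emph{test vector} is a vector $Z+X^\perp$ with $X^\perp\perp Z$ and $|X^\perp|\leq1$. We write
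\[
 \xi=T(Z,\cdot)=\sigma\,\ud w+\xi^\perp,\qquad a=|\xi^\perp|,\qquad b=\sigma-a\geq0,
\]
where $\xi^\perp$ is spatial. Note that $\sigma>0$ near $p$.

For an integer $N\geq1$, let $\phi_0(w)=\exp(-w^{-N})$ for $w>0$ and $\phi_0(w)=0$ otherwise. Let $\phi_i$ be the $i$-th derivative of $\phi_0$. As $w\searrow0$ we have $\phi_i=(Nw^{-N-1})^i\phi_0\,(1+o(1))$. Hence, for small $w>0$ and $i\leq4$,
\begin{equation}\label{eq:phi}
 0<\phi_i\leq Ct^{N+1}\phi_{i+1},\qquad \phi_4^2\leq2\phi_3\phi_5,\qquad \phi_3^2\leq2\phi_1\phi_5,\qquad \phi_5^2\leq\phi_0 .
\end{equation}
\end{Setup}

Let $\cE$ be the linearization of $\Ein$ at $\bg$. The first lemma says that the two leading orders of a variation of $\Ein$ can be prescribed, subject only to the conservation law.

\begin{Lem}\label{Lem:lin}
Let $A,A'$ be symmetric $2$-tensors near $p$ such that $A$ is spatial and $A'(Z,\cdot)=\dv A$. There are symmetric $2$-tensors $B,B',R,R'$, with $B$ and $B'$ spatial, such that
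\[
 \cE(\dot\psi B+\psi B')=\dddot\psi A+\ddot\psi A'+\dot\psi R+\psi R'
\]
for every function $\psi$ of $w$. They are obtained by applying linear differential operators with smooth coefficients to $(A,A')$.
\end{Lem}

\begin{proof}
For spatial $B$ write $\cE(\psi B)=\ddot\psi\,\cE_0B+\dot\psi\,\cE_1B+\psi\,\cE_2B$, where $\cE_i$ has order $i$. The principal symbol of $\cE$ gives
\[
 \cE_0B=\tfrac12\bigl(B-(\tr B)\gamma\bigr).
\]
Since $n\geq2$, this is an automorphism of the spatial symmetric tensors. By the linearized Bianchi identity, $\dv\cE(h)$ involves only $h$ and its first derivatives. For $h=\psi B$, the coefficient of $\ddot\psi$ must therefore vanish, which means $(\cE_1B)(Z,\cdot)=\dv\cE_0B$.

Take $B=\cE_0^{-1}A$. Then $A'-\cE_1B$ is spatial, and we may take $B'=\cE_0^{-1}(A'-\cE_1B)$. The formula holds with $R=\cE_2B+\cE_1B'$ and $R'=\cE_2B'$.
\end{proof}

\begin{Lem}\label{Lem:crit}
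Let $(D,D')$ and $(S,S')$ be two pairs as in Lemma~\ref{Lem:lin}, with associated tensors $B_D,B_D',R_D,R'_D$ and $B_S,B_S',R_S,R'_S$. For test vectors $X,X'$ put
\[
 I=\bigl(\phi_5(T+D)+\phi_4(D'+S)+\phi_3S'\bigr)(X,X').
\]
Suppose that $N$ can be chosen so that, for every $C>0$,
\begin{equation}\label{eq:crit}
 I\geq C\bigl(\phi_3(|B_D|+|R_D|)+\phi_2\bigr)
\end{equation}
holds for all test vectors at all points of $\{w>0\}$ sufficiently close to $p$. Then the DEC extension is not locally geometrically unique.
\end{Lem}

\begin{proof}
For $\kappa\in\{0,1\}$ consider the spatial tensor
\[
 h_\kappa=\phi_3B_D+\phi_2B_D'+\phi_2B_S+\phi_1B_S'+\kappa\,\phi_0\gamma .
\]
For small $\delta>0$, the set $\{|x|^2\leq t<\delta\}$ is as close to $p$ as we like and is closed in $\{t<\delta\}\subset\bM$. So $h_\kappa$ extends by zero to $\{t<\delta\}$, and $g_\kappa=\bg+h_\kappa$ is a Lorentzian metric there. Since $h_\kappa$ vanishes to infinite order along $M$, it is an extension of $(M,g,k)$.

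The $2$-jet of $h_\kappa$ is $O(\phi_5)$. So the nonlinear terms in $\Ein^{g_\kappa}$ are $O(\phi_5^2)=O(\phi_0)$, and Lemma~\ref{Lem:lin} gives
\[
 \Ein^{g_\kappa}=(1-\phi_5)T+\phi_5(T+D)+\phi_4(D'+S)+\phi_3(S'+R_D)+O(\phi_2).
\]
Every future $g_\kappa$-causal vector is a positive multiple of a vector that differs from a test vector by $O(|h_\kappa|)=O(\phi_3|B_D|+\phi_2)$. We have $(1-\phi_5)T(X,X')\geq0$ for test vectors. Hence \eqref{eq:crit} implies that $g_\kappa$ satisfies the DEC if $\delta$ is small.

It remains to see that the two extensions, for $\kappa=0$ and $\kappa=1$, are inequivalent. As $h_\kappa$ is spatial, the $w$-line through $p$ is a unit speed geodesic for both metrics, and it is normal to $M$ at $p$. An isometry that fixes $M$ and the time-orientation must fix this line pointwise near $p$. But along it, the two scalar curvatures differ by $n\phi_2+O(\phi_1)$, which is non-zero for small $w>0$.
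\end{proof}

From now on we assume that the DEC extension is locally geometrically unique. We apply Lemma~\ref{Lem:crit} twice. The first application shows that the matter is null dust to infinite order.

\begin{Prop}\label{Prop:null}
We have $\rho=|j|$. Let $\nu=-j^\sharp/\rho$ on $M_+$, and let $\ell$ be the lightlike geodesic vector field near $M_+$ that extends $e_0+\nu$. Then near $M_+$,
\begin{equation}\label{eq:dust}
 T=\mu\,\ell^\flat\otimes\ell^\flat+O(t^\infty)\qquad\text{for a function }\mu>0 .
\end{equation}
\end{Prop}

\begin{proof}
For a future-timelike vector field $Z$, let $\lambda_Z\geq0$ be minus the Lorentzian square of the causal covector $T(Z,\cdot)$. Any two such functions are locally comparable. Indeed, $Z-cZ'$ is future-timelike for small $c>0$, and the reverse triangle inequality then gives $\lambda_Z\geq c^2\lambda_{Z'}$.

Suppose that $\lambda_{\partial_t}$ is not $O(t^\infty)$ along $M_+$. Let $m\geq0$ be minimal such that $\partial_t^m\lambda_{\partial_t}$ is non-zero at some $p\in M_+$. Then $\lambda_{\partial_t}\geq ct^m$ near $p$ for $t\geq0$. In Setup~\ref{Set:P} we get $b=\lambda_Z/(\sigma+a)\geq c't^m$. Take
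\[
 D=\sigma^{-1}\xi\otimes\xi-T,\qquad S=S'=0,
\]
and any symmetric $D'$ with $D'(Z,\cdot)=\dv D$. The tensor $D$ is spatial. Since $\xi(X)\geq b$ for test vectors, $I\geq c''t^{2m}\phi_5-C\phi_4$. By \eqref{eq:phi}, this implies \eqref{eq:crit} for $N=2m+1$, contradicting uniqueness.

So $\lambda_{\partial_t}=O(t^\infty)$. In particular $\rho=|j|$ on $M_+$, and elsewhere both sides vanish. Near $M_+$, let $L$ be the sum of $\partial_t$ and the unit vector opposite to the spatial part of $T(\partial_t,\cdot)^\sharp$. Then $T(L,\partial_t)=O(t^\infty)$, and Lemma~\ref{Lem:alg} gives \eqref{eq:dust} with $L$ in place of $\ell$.

Now $\dv T=0$ shows that $\bn_LL$ is a multiple of $L$ up to $O(t^\infty)$. After rescaling $L$ by a positive function that equals $1$ on $M_+$, we have $\bn_LL=O(t^\infty)$. This equation determines the Taylor series of $L$ in $t$ from $L|_{M_+}$. Hence $L=\ell+O(t^\infty)$.
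\end{proof}

Let $\chi$ and $\varpi$ be the symmetric and the antisymmetric part of the bilinear form induced by $\bn\ell^\flat$ on $\ell^\perp/\R\ell$. The second application uses that a transverse stress of the right sign does work on an expanding or shearing beam. This pushes the Einstein tensor into the interior of the DEC cone.

\begin{Prop}\label{Prop:chi}
We have $\chi=O(t^\infty)$ along $M_+$.
\end{Prop}

\begin{proof}
Otherwise, as in the previous proof, there are $p\in M_+$ and $m\geq0$ with $|\chi|\geq c|t|^m$ near $p$. We use Setup~\ref{Set:P} at $p$, with $N=2m+1$. Near $p$ we have $a\geq a_0$ for a constant $a_0>0$, and we put
\[
 L=Z-a^{-1}(\xi^\perp)^\sharp,\qquad \omega=-L^\flat .
\]
Then $\omega(Z)=\ud w(L)=1$, $\omega(L)=0$ and $\xi=a\omega+b\,\ud w$. By \eqref{eq:dust}, $b=O(t^\infty)$, and $L$ is a positive multiple of $\ell$ up to $O(t^\infty)$. Let $\chi_L$ be the restriction of $\frac12\Lie_L\bg$ to $\{Z,L\}^\perp$, extended by zero on $Z$ and $L$. It satisfies $|\chi_L|\geq c't^m$ on $\{w>0\}$ near $p$.

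For a $1$-form $\zeta$ put $\zeta_0=\zeta-\zeta(L)\,\ud w$ and
\[
 \Pi_0\zeta=\omega\otimes\zeta_0+\zeta_0\otimes\omega-\zeta_0(Z)\,\omega\otimes\omega,\qquad
 \Pi\zeta=\zeta(L)\,\ud w^2+\Pi_0\zeta .
\]
Then $(\Pi\zeta)(Z,\cdot)=\zeta$ and $(\Pi_0\zeta)(L,\cdot)=0$. With $\theta=a_0/12$, we choose
\[
 D=a\,\omega\otimes\omega+b\,\ud w^2-T,\quad D'=\Pi\dv D,\qquad S=-\theta\chi_L,\quad S'=\Pi\dv S .
\]
Both $D$ and $S$ are spatial. Lemma~\ref{Lem:alg} gives $D=O(t^\infty)$, so $D'$, $B_D$ and $R_D$ are $O(t^\infty)$ too. Since $\dv T=0$, $L$ is lightlike and $S(L,\cdot)=0$, we have
\begin{align*}
 (\dv D)(L)&=\dv(b\,\ud w^2)(L)=O(b+|\ud b|),\\
 (\dv S)(L)&=-\langle S,\bn L^\flat\rangle=\theta|\chi_L|^2 .
\end{align*}
For test vectors $X,X'$ put $y=\sqrt{\omega(X)\omega(X')}$. Then
\begin{equation}\label{eq:I}
 I=\bigl[\phi_5b+\phi_4(\dv D)(L)\bigr]+\bigl[\phi_5ay^2+H(X,X')\bigr]+\theta\phi_3|\chi_L|^2,
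\end{equation}
where $H=\phi_4S+\phi_4\Pi_0\dv D+\phi_3\Pi_0\dv S$.

For the first bracket we use Glaeser's argument \cite{Gl}. Consider a point at height $t>0$ and fix an integer $i$. On the coordinate ball of radius $t$ around this point, the Hessian of $b$ is bounded by $K=C_it^i$, and we can choose $C_i$ so that also $|\ud b|\leq Kt$ at the center. Move the distance $|\ud b|/K\leq t$ in the direction of steepest descent. Taylor's formula and $b\geq0$ give $|\ud b|^2\leq2Kb$. Thus $|\ud b|=\sqrt b\;O(t^\infty)$. By \eqref{eq:phi}, the first bracket is at least
\[
 \tfrac12\phi_5b-\phi_4\sqrt b\;O(t^\infty)\geq-\phi_3\,O(t^\infty).
\]

For the second bracket, note that $H(L,\cdot)=0$ and that $|X-L|^2\leq2\omega(X)$ for test vectors. Hence
\[
 |H(X,X')|=|H(X-L,X'-L)|\leq2|H|\,y .
\]
Minimizing over $y$ and using \eqref{eq:phi}, we see that the second bracket is at least
\[
 -\frac{|H|^2}{a_0\phi_5}\geq-\frac{6\theta^2}{a_0}\phi_3|\chi_L|^2-\phi_3\,O(t^\infty)-O(\phi_1).
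\]
Since $6\theta^2/a_0=\theta/2$, equation \eqref{eq:I} now yields
\[
 I\geq\phi_3\Bigl(\tfrac\theta2|\chi_L|^2-O(t^{N+1})\Bigr)\geq c''t^{2m}\phi_3
\]
near $p$. The right-hand side of \eqref{eq:crit} is $O(t^{N+1})\phi_3$. So \eqref{eq:crit} holds, contradicting uniqueness.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{Main2}]
In the Raychaudhuri equation
\[
 \ell(\tr\chi)=-|\chi|^2+|\varpi|^2-T(\ell,\ell),
\]
all terms other than $|\varpi|^2$ vanish on $M_+$, by Propositions~\ref{Prop:null} and~\ref{Prop:chi}. So $\varpi=0$ there. As $\chi^+$ is the restriction of $\chi+\varpi$ to $\nu^\perp\subset TM$, we obtain $\chi^+=0$ on $M_+$.

We can now write $\nu^\flat=\varphi\,\ud s$ locally and use $(r,x)\mapsto\exp_x(r\varphi^{-1}(e_0+\nu))$ as a parametrization of $\bM$. The field $\partial_r$ is lightlike and geodesic, so $\Lie_{\partial_r}\partial_r^\flat=0$. Since $\partial_r^\flat=\ud s$ holds at $r=0$, it holds everywhere. The restriction of $\partial_r\bg$ to $\ker\ud s$ is given by $2\varphi^{-1}\chi=O(t^\infty)$. Consequently, $\bg$ agrees to infinite order along $M_+$ with a metric as in Setup~\ref{Set:K}.

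Comparing \eqref{eq:c1} with \eqref{eq:nabla} shows $\eta_F=Y^\flat$ at $r=0$. By \eqref{eq:dust}, $\ric^{\bg}$ vanishes on the leaves. So \eqref{eq:c3} is the required equation \eqref{eq:QE}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:iff}]
Sufficiency is Main Theorem~\ref{Main1}. Necessity follows from Main Theorem~\ref{Main2}, because $\chi^+=0$ and \eqref{eq:QE} extend from $M_+$ to its closure by continuity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:pp}]
Put $\nu=-U/u$. Since $u(e_0+\nu)$ is parallel, we have $\chi^+=0$, $Y=0$ and $k(\nu,\cdot)=-\ud\log u$. So (i) says that the data are Kundt with respect to $\nu$. In \eqref{eq:KD} we get $\Theta=u\,\ud(v/u)$, so $\widehat g$ is the Killing development in the coordinate $v/u$. Main Theorem~\ref{Main1} now gives (ii) and the final statement.

Conversely, assume (ii). Then the Killing development satisfies the DEC near $M$, and Main Theorem~\ref{Main2} gives $\rho=|j|$. By Lemma~\ref{Lem:alg}, at each point of $M$ we have $\ric=\Ein=\rho\,L^\flat\otimes L^\flat$ for some lightlike vector $L$. As $V$ is parallel in the Killing development, $\ric(V,V)=0$. So $L$ is a multiple of $V$ wherever $\rho>0$, and $\ric$ vanishes on the leaves. The Killing development is locally as in Setup~\ref{Set:K} with $\ud s=-U^\flat$ and $W=0$. Hence \eqref{eq:c3} gives $\ric^F=0$.
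\end{proof}

\begin{Rem}\label{Rem:ex}
On $M=\{(s,x)\in\R\times\R^{n-1}\mid x_1>0\}$ consider
\[
 g=x_1^{3/2}\ud s^2+|\ud x|^2,\qquad \nu=x_1^{-3/4}\partial_s,\qquad
 k=-\frac1{4x_1}\bigl(\nu^\flat\otimes\ud x_1+\ud x_1\otimes\nu^\flat\bigr).
\]
The leaves are flat, $\chi^+=0$ and $Y=-x_1^{-1}\partial_{x_1}$, so \eqref{eq:QE} holds. Moreover, $\rho=1/(8x_1^2)$ and $j=-\rho\nu^\flat$. By Main Theorem~\ref{Main1}, these data have a locally geometrically unique DEC extension, which is one of Kundt's plane-fronted waves. A lightlike parallel vector field in it would lie in the kernel of $\ric$. It would then be a multiple of $e_0+\nu$ along $M$, which \eqref{eq:nabla} rules out because $Y\neq0$. So this example is outside the scope of Theorem~\ref{Thm:G}.
\end{Rem}

\appendix
\section{The Ricci curvature of Kundt metrics}\label{App}

\begin{proof}[Proof of Lemma~\ref{Lem:curv}]
The form $\ell^\flat=\ud s$ is closed, so $\nabla\ell^\flat$ is half the Lie derivative of the metric along $\ell$. This is \eqref{eq:c1}. Put $A(X)=\nabla_X\eta^\sharp-\eta(X)\eta^\sharp$. Differentiating $\nabla_X\ell=\eta(X)\ell+\ud s(X)\eta^\sharp$ gives
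\begin{equation}\label{eq:R}
 R(X,X')\ell=\ud\eta(X,X')\,\ell+\ud s(X')A(X)-\ud s(X)A(X').
\end{equation}
We have $\tr A=\dv\eta-\langle\eta,\eta\rangle$. From $\eta(\ell)=0$ we get $\ud s(A(X'))=-\langle\eta,\eta\rangle\,\ud s(X')$ and $\ud\eta(\ell,\cdot)=\partial_r\eta$. Taking the trace of \eqref{eq:R} over $X$ therefore yields \eqref{eq:c2}.

By \eqref{eq:c1}, the second fundamental form of $F$ takes values in $\R\ell$. So the quadratic terms in the Gau\ss{} equation vanish. Let $\ul$ be the lightlike normal of $F$ with $\ud s(\ul)=1$. For $X,X'\in TF$, the Gau\ss{} equation and \eqref{eq:R} give
\begin{align*}
 \ric(X,X')&=\ric^F(X,X')-\langle R(\ul,X)\ell,X'\rangle-\langle R(\ul,X')\ell,X\rangle\\
 &=\ric^F(X,X')+\langle A(X),X'\rangle+\langle A(X'),X\rangle .
\end{align*}
Since $\eta(\ell)=0$, we have $(\nabla_X\eta)(X')=(\nabla^F_X\eta_F)(X')$, and \eqref{eq:c3} follows.
\end{proof}

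\begin{thebibliography}{99}
\bibitem{AGK} B.~Ammann, J.~Gl\"ockle and K.~Kr\"oncke. ``On pp-waves with lightlike parallel spinors''. arXiv:2602.14821.
\bibitem{BC} R.~Beig and P.~T.~Chru\'sciel. ``Killing vectors in asymptotically flat space-times. I''. \emph{J. Math. Phys.} 37 (1996), 1939--1961.
\bibitem{CBG} Y.~Choquet-Bruhat and R.~Geroch. ``Global aspects of the Cauchy problem in general relativity''. \emph{Commun. Math. Phys.} 14 (1969), 329--335.
\bibitem{Chow} T.-K.~A.~Chow. ``Quasilocal mass and rigidity for spin initial data sets''. arXiv:2612.15231.
\bibitem{Da} C.~M.~Dafermos. ``The second law of thermodynamics and stability''. \emph{Arch. Ration. Mech. Anal.} 70 (1979), 167--179.
\bibitem{EGM} M.~Eichmair, G.~J.~Galloway and A.~Mendes. ``Initial data rigidity results''. \emph{Commun. Math. Phys.} 386 (2021), 253--268.
\bibitem{FB} Y.~Four\`es-Bruhat. ``Th\'eor\`eme d'existence pour certains syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires''. \emph{Acta Math.} 88 (1952), 141--225.
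\bibitem{Gl} G.~Glaeser. ``Racine carr\'ee d'une fonction diff\'erentiable''. \emph{Ann. Inst. Fourier} 13 (1963), 203--210.
\bibitem{G23} J.~Gl\"ockle. ``Initial data rigidity via Dirac-Witten operators''. arXiv:2304.02331.
\bibitem{G24} J.~Gl\"ockle. ``Initial data sets with dominant energy condition admitting no smooth dec spacetime extension''. \emph{Proc. Amer. Math. Soc. Ser.~B} 11 (2024), 481--488.
\bibitem{G25} J.~Gl\"ockle. ``Initial data rigidity implies spacetime rigidity''. arXiv:2504.16095.
\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis. \emph{The large scale structure of space-time}. Cambridge University Press, 1973.
\bibitem{HZ} S.~Hirsch and Y.~Zhang. ``Initial data sets with vanishing mass are contained in pp-wave spacetimes''. arXiv:2403.15984.
\bibitem{Ku} W.~Kundt. ``The plane-fronted gravitational waves''. \emph{Z. Phys.} 163 (1961), 77--86.
\bibitem{Lo} J.~Lohkamp. ``Metrics of negative Ricci curvature''. \emph{Ann. of Math.} 140 (1994), 655--683.
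\bibitem{ON} B.~O'Neill. \emph{Semi-Riemannian geometry}. Academic Press, 1983.
\bibitem{PLJ} T.~Paw\l owski, J.~Lewandowski and J.~Jezierski. ``Spacetimes foliated by Killing horizons''. \emph{Class. Quantum Grav.} 21 (2004), 1237--1251.
\bibitem{PZ} J.~Podolsk\'y and M.~\v Zofka. ``General Kundt spacetimes in higher dimensions''. \emph{Class. Quantum Grav.} 26 (2009), 105008.
\bibitem{Sb} J.~Sbierski. ``On the existence of a maximal Cauchy development for the Einstein equations: a dezornification''. \emph{Ann. Henri Poincar\'e} 17 (2016), 301--329.
\bibitem{Shi} W.-X.~Shi. ``Deforming the metric on complete Riemannian manifolds''. \emph{J. Differential Geom.} 30 (1989), 223--301.
\bibitem{Sz} L.~B.~Szabados. ``Quasi-local energy-momentum and two-surface characterization of the pp-wave spacetimes''. arXiv:gr-qc/9512013.
\end{thebibliography}
\end{document}
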